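\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Vol}{\mathrm{Vol}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Generalized Euler line by dissection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tabachnikov and Tsukerman proved that the centers of polygons which are analytic, commute with similarities, and satisfy Archimedes' Lemma are exactly the affine combinations of the center of mass and the {\it Circumcenter of Mass}. We give a short proof of this theorem. That these combinations are well defined and satisfy Archimedes' Lemma follows, in every dimension, from one cross product. That there are no other centers in the plane follows by triangulating one hexagon in two ways. The argument needs neither analyticity nor continuity.
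\end{abstract}

\section{Introduction} \label{intro}

Consider a closed oriented polygon $P=V_1V_2\dots V_n$ in the plane, with distinct vertices and signed area $A(P)\neq 0$. Self-intersections and angles equal to $\pi$ are allowed. Pick a point $O$ off the lines of the sides and form the triangles $T_i=OV_iV_{i+1}$, with indices taken mod $n$. Writing $CC(T)$ for the circumcenter of a triangle $T$, one defines the {\it Circumcenter of Mass} by
\begin{equation} \label{def}
A(P)\ CCM(P)=\sum_{i=1}^n A(T_i)\ CC(T_i).
\end{equation}
With centroids in place of circumcenters, this formula gives the center of mass $CM(P)$ of the lamina. The points
$$
C_t(P)=t\, CM(P)+(1-t)\, CCM(P),\qquad t\in\R,
$$
form the {\it generalized Euler line} of $P$.

By a {\it center} we mean a rule that assigns a point $Z(P)$ to every such polygon, regardless of its initial vertex and direction of traversal, and has the following two properties.
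\begin{itemize}
\item[(S)] {\it Similarity}: $Z(gP)=gZ(P)$ for every similarity $g$ of the plane.
\item[(A)] {\it Archimedes' Lemma}: let a polygonal line $V_1X_1\dots X_mV_k$, $m\geq 0$, cut $P$ into polygons $Q=V_1\dots V_kX_m\dots X_1$ and $R=V_1X_1\dots X_mV_k\dots V_n$ of nonzero areas. Then
$$
A(P)\,Z(P)=A(Q)\,Z(Q)+A(R)\,Z(R).
$$
\end{itemize}

Tabachnikov and Tsukerman \cite{TT} proved that every $C_t$ is a center and, conversely, that every center depending analytically on the polygon is some $C_t$ (see Remark \ref{hyp} on their wording of (S)). For the converse, they derive a functional equation for the position of the center in an isosceles triangle and solve it by power series. Their later paper \cite{TT2} has a uniqueness theorem for simplices of any dimension, under the assumption that the product of the volume and the center is a polynomial. It is proved by finding a basis of skew-symmetric polynomials and solving a linear system in 11 unknowns. Akopyan \cite{Ak} gave a short proof that $CCM$ is well defined, by applying the divergence theorem to the power of a point with respect to the circumsphere.

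The note is organized as follows. In Section \ref{exist}, we show that every $C_t$ is a center. The two ingredients come from \cite{TT}: the lift to a paraboloid, used there for polyhedra, and the cancellation of cross products, used there on the sphere. Once they are combined, one needs neither a formula for the circumcenter of a triangle nor an integration.

Section \ref{other} contains our main contribution, a proof of the converse by dissection, with no regularity assumption.

In Section \ref{high}, we repeat the argument of Section \ref{exist} for simplicial polyhedra, and show by an example that the converse is special to the plane.
\medskip

{\it On the origin of the ideas}. The Circumcenter of Mass goes back to Bellavitis, see \cite{La}; it was found again by Adler \cite{Ad} and, in unpublished work, by Gr\"unbaum and Shephard. Locating the center of a triangle by comparing it with its half-size copies is the method of Archimedes \cite[Book I, Proposition 13, second proof]{Ar}. Subtracting a known solution, so that the difference vanishes on a model figure, is a standard device in Hadwiger's theory of valuations \cite{Ha}. The method of Archimedes does not apply directly here, because turning the midpoint of a side into a vertex changes $CCM$. The step that appears to be new is to absorb this change in a right isosceles triangle attached to the side.

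\section{Correctness of definition. A cross product} \label{exist}

For $V\in\R^2$, let $\widetilde V=(V,|V|^2)\in\R^3$.

\begin{lemma} \label{cross}
For a non-degenerate triangle $T=UVW$, one has
$$
\widetilde U\times\widetilde V+\widetilde V\times\widetilde W+\widetilde W\times\widetilde U=2A(T)\,\big(-2\,CC(T),\,1\big).
$$
\end{lemma}

\proof
Let $c$ and $r$ be the circumcenter and the circumradius. Each vertex $x$ satisfies $|x|^2=2c\cdot x+r^2-|c|^2$, so the plane through $\widetilde U,\widetilde V,\widetilde W$ has the normal vector $(-2c,1)$. The left hand side equals $(\widetilde V-\widetilde U)\times(\widetilde W-\widetilde U)$. This vector is also normal to the plane, and its last coordinate is $2A(T)$.
\proofend

\begin{theorem} \label{existence}
For every $t$, the point $C_t(P)$ is independent of $O$ and is a rational function of the vertices, and $C_t$ is a center.
\end{theorem}

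\proof
Add the identities of Lemma \ref{cross} for the triangles $T_i$. The terms containing $\widetilde O$ cancel, and we are left with
\begin{equation} \label{sides}
\sum_{i=1}^n \widetilde V_i\times\widetilde V_{i+1}=2A(P)\,\big(-2\,CCM(P),\,1\big).
\end{equation}
Thus $CCM(P)$ is independent of $O$. Property (A) holds because each side of the cut occurs in $Q$ and in $R$ with opposite directions, so its two contributions to (\ref{sides}) cancel. The same reasoning applies to the classical formula
$$
\sum_{i=1}^n \det(V_i,V_{i+1})\,(V_i+V_{i+1})=6A(P)\,CM(P).
$$
Both points are rational in the vertices and are unchanged when $P$ is traversed backwards. To obtain (S), apply $g$ to $P$ and $O$ together in the definition. All these properties pass to affine combinations.
\proofend

\section{Other centers. Two triangulations of a hexagon} \label{other}

\begin{theorem} \label{unique}
Every center is $C_t$ for some $t\in\R$.
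\end{theorem}

\proof
Let $Z$ be a center. By (S), the center of a right isosceles triangle lies on its axis of symmetry, which is the line through its centroid and its circumcenter. Hence, for some $t$, we have $Z=C_t$ on this triangle and, by (S) again, on all right isosceles triangles. Consider the vector
$$
E(P)=A(P)\,\big(Z(P)-C_t(P)\big).
$$
It vanishes on right isosceles triangles. By (A), it is additive under cuts. By (S), a homothety with ratio $\lambda$, positive or negative, multiplies it by $\lambda^3$.

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[scale=0.85, line join=round]
\foreach \s in {0,7.5}{
\begin{scope}[xshift=\s cm]
\draw[fill=gray!25] (0,0)--(2,-2)--(4,0)--(4,2.6)--(1.4,2.6)--(-0.6,2)--cycle;
\draw[fill=white] (0,0)--(4,0)--(1.4,2.6)--cycle;
\node[left] at (0,0) {$V_1$};
\node[right] at (4,0) {$V_2$};
\node[above] at (1.4,2.6) {$V_3$};
\node[below] at (2,-2) {$X_1$};
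\node[above right] at (4,2.6) {$X_2$};
\node[left] at (-0.6,2) {$X_3$};
\end{scope}}
\node at (1.8,0.9) {$T$};
\begin{scope}[xshift=7.5cm]
\draw (2,0)--(2.7,1.3)--(0.7,1.3)--cycle;
\draw (2,0)--(2,-2) (2.7,1.3)--(4,2.6) (0.7,1.3)--(-0.6,2);
\node at (2.4,-0.3) {\footnotesize $M_1$};
\node at (3.3,1.3) {\footnotesize $M_2$};
\node at (0.15,1.15) {\footnotesize $M_3$};
\end{scope}
\end{tikzpicture}
\caption{Two triangulations of $H$. The shaded triangles are right isosceles}
\label{hexagon}
\end{figure}

Let $T=V_1V_2V_3$ be a positively oriented triangle, and let $M_i$ be the midpoint of $V_iV_{i+1}$. On the outside of $T$, attach right isosceles triangles $V_iX_iV_{i+1}$ with hypotenuses $V_iV_{i+1}$. We compute $E$ for the resulting hexagon $H=V_1X_1V_2X_2V_3X_3$ in two ways, see Figure \ref{hexagon}.

Cutting along the diagonals $V_iV_{i+1}$ yields $T$ and three right isosceles triangles. Hence $E(H)=E(T)$.

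Now cut along the polygonal lines $V_iM_iV_{i+1}$ instead, and then along the segments $X_iM_i$ and $M_iM_{i+1}$. This yields six right isosceles triangles, three triangles homothetic to $T$ with ratio $1/2$, and the middle triangle, homothetic to $T$ with ratio $-1/2$. Therefore
$$
E(T)=E(H)=\Big(\frac38-\frac18\Big)E(T),
$$
and $E(T)=0$.

Finally, any polygon $P=V_1\dots V_n$ can be cut into the triangles $OV_iV_{i+1}$: cut first along $V_1OV_2$, and then along $OV_3,\dots,OV_n$. The signed areas of these triangles and of the intermediate polygons $OV_k\dots V_nV_1$, $k\geq 2$, are non-constant affine functions of $O$. For a generic $O$ they are all nonzero, so (A) applies at each step. Thus $E(P)=0$, that is, $Z(P)=C_t(P)$.
\proofend

This completes the proof of the characterization. The next two remarks compare our hypotheses with those of \cite{TT}.

\begin{remark} \label{hyp}
{\rm The statement in \cite{TT} mentions only dilations, but its proof uses all similarities, including reflections; in \cite{TT2} this is explicit. The theorem has to be read in this way. Indeed, let $L$ be an invertible linear map that is not a similarity. The rule $P\mapsto L^{-1}CCM(LP)$ is analytic, satisfies (A), and commutes with homotheties and translations. However, unlike every $C_t$, it does not send an equilateral triangle to its centroid. If only reflections are dropped from (S), then our proof applies with the plane identified with ${\mathbb C}$, and the centers are the $C_t$ with complex $t$.}
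\end{remark}

\begin{remark} \label{conventions}
{\rm The result does not depend on our conventions about polygons. All pieces of $H$ are simple polygons and all cuts are interior. So the proof also works for centers defined only on simple polygons, with a triangulation by diagonals in the last step.

Two other variants follow from the continuity assumed in \cite{TT}. If repeated vertices are admitted, the equality $Z=C_t$ extends to such polygons by a limit. If collinear triples of vertices are forbidden, move the nine points of Figure \ref{hexagon} slightly into general position, equate the two sums, and pass to the limit. All fourteen triangles remain non-degenerate.}
\end{remark}

\section{Simplicial polyhedra} \label{high}

Let $P\subset\R^n$ be an oriented simplicial polyhedron of nonzero signed volume. A {\it triangulation} of $P$ is a collection of non-degenerate oriented $n$-simplices whose boundaries add up, as simplicial chains, to $\partial P$. The cones over the facets from a generic point $O$ are an example. One defines $\Vol(P)\,CCM(P)$ as the sum of $\Vol(S)\,CC(S)$ over the simplices $S$ of a triangulation.

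As before, set $\widetilde V=(V,|V|^2)$. The cross product of $n$ vectors in $\R^{n+1}$ is defined by $(U_1\times\dots\times U_n)\cdot\xi=\det(U_1,\dots,U_n,\xi)$. For an oriented $(n-1)$-simplex $F=(V_1,\dots,V_n)$, put $\omega(F)=\widetilde V_1\times\dots\times\widetilde V_n$. This vector changes sign with the orientation of $F$.

\begin{theorem} \label{polyhedra}
For every triangulation of $P$, one has
\begin{equation} \label{facets}
\sum_{F\subset\partial P}\omega(F)=n!\,\Vol(P)\,\big(-2\,CCM(P),\,1\big).
\end{equation}
In particular, $CCM(P)$ is independent of the triangulation and satisfies Archimedes' Lemma.
\end{theorem}

\proof
For a simplex $S=(V_0,\dots,V_n)$, multilinearity gives
$$
(\widetilde V_1-\widetilde V_0)\times\dots\times(\widetilde V_n-\widetilde V_0)=\sum_{i=0}^n(-1)^i\,\omega(V_0,\dots,V_{i-1},V_{i+1},\dots,V_n).
$$
The right hand side is the sum of $\omega$ over $\partial S$. The left hand side is normal to the hyperplane through the lifted vertices, and its last coordinate is $n!\,\Vol(S)$. As in Lemma \ref{cross}, this hyperplane has the normal $(-2\,CC(S),1)$. This proves (\ref{facets}) for a simplex. Adding over the triangulation proves it for $P$, since the interior faces cancel. The faces of a cut cancel in the same way.
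\proofend

It is conjectured in the last section of \cite{TT2} that analytic centers of simplicial polyhedra are exhausted by the points $C_t$ in every dimension. If analyticity is required on polyhedra with non-degenerate facets, this is not so.

\begin{proposition} \label{example}
Let $N_F\in\R^n$ be the outward normal to a facet $F$, of length equal to the $(n-1)$-volume of $F$. The point
$$
Z(P)=CM(P)+\frac{1}{\Vol(P)}\sum_{F\subset\partial P}|N_F|^{2/(n-1)}N_F
$$
depends analytically on $P$, commutes with similarities, and satisfies Archimedes' Lemma. For $n\geq 3$, it is not $C_t$ for any $t$.
\end{proposition}

\proof
Analyticity holds since $N_F\neq 0$. The last term is a vector that is invariant under translations, commutes with orthogonal maps, and is homogeneous of degree one, so $Z$ commutes with similarities. Each summand changes sign with the orientation of $F$, which implies Archimedes' Lemma.

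Take the simplex with vertices $0,e_1,\dots,e_{n-1},se_n$, where $s>0$. Its vectors $(n-1)!\,N_F$ are $-se_1,\dots,-se_{n-1}$, $-e_n$, and $(s,\dots,s,1)$. So the last coordinate of $\Vol\cdot(Z-CM)$ is a positive constant times
$$
\big(1+(n-1)s^2\big)^{1/(n-1)}-1.
$$
For $n\geq 3$, this function is positive and is $o(s^2)$ as $s\to\infty$. On the other hand, the volume and the last coordinates of the centroid and of the circumcenter are all proportional to $s$. Hence the last coordinate of $\Vol\cdot(C_t-CM)$ is a constant multiple of $s^2$, and $Z\neq C_t$.
\proofend

The function $\Vol\cdot Z$ is not a polynomial, so this example is consistent with the uniqueness theorem proved in \cite{TT2}.

\end{document}
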